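\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf A computer-free classification of the smallest sets with more sums
than differences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hegarty showed, with the help of a computer search, that a set $A$ of integers
with $|A+A|>|A-A|$ has at least eight elements, and that the only examples with
exactly eight are the affine images of $\{0,2,3,4,7,11,12,14\}$. We prove both
statements by hand. First, a counting identity shows that any set with more
sums than differences contains a symmetric subset of size 6. Secondly, we
determine what happens when one or two points are added to such a subset.
\end{abstract}

\begin{center} {\bf 1. Introduction} \end{center}
For a finite set $A$ of real numbers, write
\[
A+A:=\{\alpha+\alpha':\alpha,\alpha'\in A\},\qquad
A-A:=\{\alpha-\alpha':\alpha,\alpha'\in A\}.
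\]
One calls $A$ an {\em MSTD set} if $|A+A|>|A-A|$. Neither cardinality changes
under an affine map $x\mapsto\lambda x+\mu$ with $\lambda\neq0$. A set is
{\em symmetric} if $A=\mu-A$ for some $\mu$. In that case $A+A$ is a translate
of $A-A$, so $A$ is not an MSTD set.

The best known MSTD set, usually attributed to Conway, is
\[
A_1:=\{0,2,3,4,7,11,12,14\}.
\]
Its 26 sums are the integers in $[0,28]$ other than $1,20,27$, and its 25
differences are the integers in $[-14,14]$ other than $\pm6,\pm13$. Deleting
the element 4 leaves a symmetric set, and Nathanson [6] obtained infinite
families of MSTD sets by adding one point to a symmetric set in this way. Our
subject is the following theorem of Hegarty [4, Theorem 1].

\medskip\noindent
{\bf Theorem 1} {\em Every MSTD subset of {\bf R} has at least eight elements.
Those with exactly eight are the sets $\lambda A_1+\mu$ with $\lambda\neq0$.}

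\medskip\noindent
Hegarty stated this for subsets of {\bf Z}, where $\lambda$ and $\mu$ are
automatically integers, and Nathanson [7] deduced the real version. The proof
in [4] reduces the problem to 18 configurations, which are then searched by a
program running for about 15 hours. Nathanson [7, Problem 1] asked for a proof
that explains why seven elements do not suffice. Chu [1,2] excluded sizes up
to 6 without a computer, and Do and Nguyen [3] recently did the same for
size 7. Herrmann [5] has extended the classification to arbitrary fields, again
by machine. We know of no earlier treatment of size 8 that avoids a computer.

The proof given here is self-contained and needs no machine computation. It
starts from a fact about MSTD sets of every size.

\medskip\noindent
{\bf Theorem 2} {\em Every MSTD subset of {\bf R} contains a symmetric subset
of size 6.}

\medskip\noindent
Several ingredients come from earlier work. The idea of asking whether there is
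a symmetric subset of size 6, and otherwise counting coincidences and examining
the largest differences, is Hegarty's. Do and Nguyen refined it to prove
Theorem 2 for sets of size 7, and the last step of our proof of Theorem 2 is
the same as theirs. They also use the criterion (\ref{one}) below, and prove
that a symmetric set of size 6 with one point added is not an MSTD set. What we
add is the identity (\ref{count}), which replaces the iteration in [4] and the
Cauchy--Schwarz estimates in [3] and treats all sizes at once, and the analysis
of two added points, which replaces the computer search.

Both theorems are proved in Section 2. Section 3 contains some remarks.

\begin{center} {\bf 2. Proof of Theorem 1} \end{center}
The proof has three parts.

\medskip\noindent
{\sc Part One} : the proof of Theorem 2, which settles sizes up to 6.\\
{\sc Part Two} : adding one point, which settles size 7.\\
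{\sc Part Three} : adding two points, which settles size 8.

\begin{center} {\bf Part One} \end{center}
Suppose that $A$ is an MSTD set of size $n$ with no symmetric subset of size 6.
Let $s(z)$ and $r(z)$ be the numbers of ordered pairs in $A\times A$ with sum
$z$ and difference $z$ respectively. Then $\sum s(z)=\sum r(z)$. Also
$\sum s(z)^2=\sum r(z)^2$, since both sides count the solutions of
$\alpha_1+\alpha_2=\alpha_3+\alpha_4$ in $A$. So, with $f(k):=(k-2)(k-4)$,
\[
8\,(|A+A|-|A-A|)=\sum_{z\in A+A}f(s(z))-\sum_{z\in A-A}f(r(z)).
\]
Our assumption gives $s(z)\leq5$ for all $z$. The values of $f$ at
$1,\dots,5$ are $3,0,-1,0,3$, and $s(z)$ is odd for exactly $n$ numbers $z$.
Hence the first sum is $3n-4m$, where $m$ is the number of $z$ with $s(z)=3$.
In the second sum we use $r(0)=n$, $r(-z)=r(z)$ and
$\sum_{z>0}r(z)=n(n-1)/2$. Putting $\phi(k):=3f(k)+k=(k-3)(3k-8)$, we obtain
\begin{equation}\label{count}
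12\,(|A+A|-|A-A|)=(n-1)(12-n)-6m-\sum_{0<z\in A-A}\phi(r(z)).
\end{equation}
The left side is at least 12, and $(n-1)(12-n)\leq30$. Therefore
\begin{equation}\label{budget}
6m+\sum_{0<z\in A-A}\phi(r(z))\leq18.
\end{equation}
Note that $\phi$ is non-negative on the integers, with $\phi(1)=10$ and
$\phi(2)=2$.

Translate so that $\min A=0$, and let $L:=\max A$. Since $r(L)=1$, it follows
from (\ref{budget}) that every other positive difference has at least two
representations. Put $A':=L-A$, so that $r(L-z)$ counts the pairs in
$A\times A'$ with sum $z$. As $A$ is not symmetric, there is a least number $w$
lying in just one of $A$ and $A'$. Interchanging the two sets if necessary, we
may assume $w\in A$. Then $L-w\in A'\setminus A$, so $0<w<L/2$. The elements of
$A$ below $w$, together with their mirror images in $L/2$, form a symmetric
subset of $A$. Hence $A\cap(0,w)=A'\cap(0,w)$ has at most one element.

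Since $r(L-w)\geq2$ and $w\notin A'$, we can write $w=\alpha+\alpha'$ with
$\alpha\in A$ and $\alpha'\in A'$ both positive. Thus $\alpha=\alpha'=w/2$ and
\[
A\cap[0,w]=\{0,w/2,w\},\qquad A'\cap[0,w]=\{0,w/2\}.
\]
This gives $s(w)=3$ and $r(L-w/2)=r(L-w)=2$. The left side of (\ref{budget}) is
then at least $6+10+2+2=20$. This contradiction proves Theorem 2. In
particular, an MSTD set has at least seven elements.

\begin{center} {\bf Part Two} \end{center}
Let $A=B\sqcup X$, where $B=-B$ is non-empty. Set
\begin{gather*}
S:=B+B,\qquad U:=A+B=S\cup(X+B),\\
N:=(X+X)\setminus U,\qquad W:=\{z\in U:-z\notin U\}.
\end{gather*}
Then $A+A=U\sqcup N$ and $A-A=U\cup(-U)\cup(X-X)$, so
\begin{equation}\label{NW}
|A+A|-|A-A|=|N|-|W|-|(X-X)\setminus(U\cup-U)|.
\end{equation}
In particular,
\begin{equation}\label{one}
\mbox{if $B\sqcup\{x\}$ is an MSTD set, then $2x\notin S$ and
$x+B\subseteq S$.}
\end{equation}
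Indeed, (\ref{NW}) forces $N=\{2x\}$ and $W=\emptyset$. An element of $x+B$
outside $S$ would then have its negative in $x+B$, which would give $2x\in S$.

From now on $B=\{\pm a,\pm b,\pm c\}$ with $0<a<b<c$. We write $e:=2a$,
$h:=b-a$ and $g:=c-b$ for the gaps in $B$. The positive elements of $S$ are
\begin{equation}\label{list}
\begin{array}{lll}
c-b=g, & b-a=h, & c-a=g+h,\\
2a=e, & a+b=e+h, & 2b=e+2h,\\
a+c=e+h+g,\quad & b+c=e+2h+g,\quad & 2c=e+2h+2g.
\end{array}
\end{equation}

\noindent
{\sc Definition} : A number is {\em old} if it lies in $S$, and {\em new}
otherwise. For $t\notin B\cup\{0\}$, let
\[
M(t):=\{\beta\in B:t+\beta\mbox{ is new}\},
\]
and let $t^*$ be the unique element of $t+B$ of absolute value $|t|+c$. We call
$t$ {\em tame} if $t^*$ is old, and {\em wild} if $t^*$ is new.

\medskip\noindent
Whether a number is old or new will always be decided by comparing it with the
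list (\ref{list}). For instance, if $t>0$ is tame then, since $t\notin B$, the
number $t+c$ must be $2b$, $a+b$ or $2a$. So $t$ is one of
\[
t_1:=b-g,\qquad t_2:=a-g,\qquad t_3:=a-g-h.
\]
The other sums involving these three numbers are as follows.
\[
\begin{array}{c|ccccc|c}
t & t+b & t+a & t-a & t-b & t-c & 2t\\ \hline
t_1 & e{+}2h{-}g & e{+}h{-}g & h{-}g & -g & -2g & e{+}2h{-}2g\\
t_2 & e{+}h{-}g & e{-}g & -g & -g{-}h & -2g{-}h & e{-}2g\\
t_3 & e{-}g & e{-}g{-}h & -g{-}h & -g{-}2h & -2g{-}2h & e{-}2g{-}2h
\end{array}
\]
If $t>0$ is tame, then $t<b$ and $c<2b$. Moreover $t=t_1$ implies $g\neq h$ (as
$t\neq a$), $t=t_2$ implies $e>2g$, and $t=t_3$ implies $e>2g+2h$. We use these
facts without comment. Three further observations will be needed.

\medskip\noindent
(O1) {\em If $t_3>0$, then $a,b,-c\in M(t_3)$. If $t_2>0$, then $b\in M(t_2)$
if and only if $g\neq h$.} For $t_3+a$, $t_3+b$ and $c-t_3$ lie strictly
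between $g+h$ and $e$, where there is no old number. And $t_2+b$ lies strictly
between $g+h$ and $e+h$, where the only possible old number is $e$.

\medskip\noindent
(O2) {\em If $t$ is wild, $0<t<b$ and $b-t$ is old, then $t=b-2a$.} For $b-t$
is one of $g,h,g+h,e$, and the first three give $t=t_1,a,t_2$.

\medskip\noindent
(O3) {\em If $t>0$ is tame, $u$ is wild and $u^*\in t+B$, then $u>0$ and
$t-u\in\{g,g+h\}$.} For $|u^*|>c$ and $0<t<b$, so the new number $u^*$ is $t+b$
or $t+a$.

\medskip\noindent
{\bf Lemma 3} {\em Let $t>0$ be tame, with $2t$ new. Then either $M(t)$
contains $b$, $-c$ and one of $\pm a$, or one of the following holds :}
\[
\begin{array}{llll}
\mbox{(A)} & t=t_1, & g=2h, & M(t)=\{a,-c\};\\
\mbox{(B)} & t=t_1, & e=2g, & M(t)=\{-a,b\};\\
\mbox{(C)} & t=t_2, & g=h, & M(t)=\{a,-c\};\\
\mbox{(D)} & t=t_2, & e=g+h, & M(t)=\{b,-c\}.
\end{array}
\]

\noindent
{\sc Proof} : For $t=t_3$ this is (O1).

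Let $t=t_2$. Since $2t\neq h$, we have $e\neq2g+h$. So $c-t=2g+h$, which lies
strictly between $g+h$ and $e+h$, is new. The number $t+a=e-g$ lies strictly
between $g$ and $e$ and is not $g+h$, so it is old exactly when $e=g+h$. By
(O1), $t+b$ is old exactly when $g=h$. These two conditions exclude each other,
as $e>2g$.

Let $t=t_1$. Then $g\neq h$. Since $2t$ is neither $e+h$ nor $h$, we also have
$h\neq2g$ and $e+h\neq2g$. In the following table, the middle column lists the
old numbers permitted by the bounds on the left. The last column is what
remains after using these three inequalities.
\[
\begin{array}{l|l|l}
\mbox{number} & \mbox{candidates} & \mbox{old exactly when}\\ \hline
t+b\in(b,2b) & g+h,\ e,\ e+h,\ e+h+g & g=2h\\
t+a<a+b & g,\ h,\ g+h,\ e & e=g\mbox{ or }e=2g\\
t-a<h\ \ (\mbox{if }t>a) & g,\ e & h=e+g\\
a-t<\min(a,g)\ \ (\mbox{if }t<a) & h & g=2h\\
c-t<\min(c,2b) & g,\ h,\ g+h,\ e,\ e+h & e=2g
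\end{array}
\]
If $g=2h$, then $2t=e-g$ is new, so $e\neq g,2g$ and (A) holds. If $e=2g$, it
follows that $g\neq2h$. Also $h\neq e+g$, since $2t=2h$ is not $e+h+g$, and so
(B) holds. Otherwise $b,-c\in M(t)$, and $t\pm a$ are not both old, because
$e=g$ and $h=e+g$ would give $h=2g$. \hfill$\Box$

\medskip\noindent
This disposes of size 7. By Theorem 2 and (\ref{one}), an MSTD set of that size
has an affine image $B\cup\{x\}$ with $x>0$, $2x$ new and $M(x)=\emptyset$.
Then $x$ is tame, contrary to Lemma 3.

For size 8 we also need to know when $t^*$ is the only new element of $t+B$.

\medskip\noindent
{\bf Lemma 4} {\em Let $t>0$ be wild, with $2t$ new and $M(t)=\{c\}$. Then
either

(i) $t=c+g$, $h\in\{g,2g\}$ and $2g+h$ is old, or

(ii) $(a,b,c,t)$ is proportional to $(1,2,6,3)$, $(1,3,9,7)$ or $(1,3,11,9)$.}

\medskip\noindent
{\sc Proof} : If $t>c$, then $t+b=2c$, so $t=c+g$. Now $t+a$ lies strictly
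between $a+c$ and $2c$, so it is $b+c$ or $2b$. This means $h=g$ or $h=2g$.
Since $t-a=2g+h$, we have (i).

If $t<b$, then $t=b-e$ by (O2), and $2t=2h-e>0$. So the old number $t-a=h-e$
satisfies $0<|h-e|<h$, and must be $e$, $g$ or $-g$. These give respectively
$2t=e+h$, $2t=g+h$ and $t=t_2$, all contrary to hypothesis.

Finally let $b<t<c$. Then $t+b\in\{c-b,c-a,c+a\}$ and $t+a\in\{c-b,c-a,2b\}$.

Suppose $t+b=c-a$. Then $h<t-a<g$, so $t-a\in\{2a,a+b,2b\}$. The last two
values give $2t=a+c$ and $2t=b+c$, so $t=3a$. Now $t-b$ is smaller than both
$e$ and $g$, so it equals $h$. Hence $b=2a$ and $c=6a$.

Suppose instead that $t+b$ is $c-b$ or $c+a$. Then $t+a\neq2b$, since otherwise
$2t$ would be $c-a$ or $b+c$. As $t+b$ exceeds $t+a$ by $b-a$, the only
possibility left is $t+b=c+a$, $t+a=c-a$ and $b=3a$. Now $t-b<g$ gives
$t-b\in\{2a,4a,6a\}$. The first value gives $2t=b+c$, and the other two appear
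in (ii). \hfill$\Box$

\begin{center} {\bf Part Three} \end{center}
Let $A$ be an MSTD set of size 8. By Theorem 2 we may take $A=B\sqcup\{x,y\}$,
and $|x|\neq|y|$ because $A$ is not symmetric. We are free to interchange $x$
and $y$, to change the signs of both, and to rescale. By (\ref{NW}),
\[
|W|<|N|,\qquad N\subseteq\{2x,2y,x+y\},
\]
and the elements of $N$ are new. The next two statements follow at once from
the definition of $W$, and hold also with $x$ and $y$ interchanged.

\medskip\noindent
(W1) {\em If $z\in x+B$ is new and $z\notin W$, then either $-z\in x+B$ and
$2x$ is old, or $-z\in y+B$ and $x+y$ is old.}

\medskip\noindent
(W2) {\em If $x$ is wild and $x^*\notin W$, then $-x^*\in y+B$. In particular
$|y|>|x|$ and $x+y$ is old.}

\medskip\noindent
If $y=0$, then (\ref{one}), applied to the symmetric set $B\cup\{0\}$, shows
that $U=S\cup B$ and $2x\notin U$. So $W=\emptyset$ and $2x\in N$. Hence the
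following cases are exhaustive.

\medskip\noindent
{\sc Case I} : $W=\emptyset$, and $N$ contains $2x$ or $2y$.\\
{\sc Case II} : $xy\neq0$, and $x+y$ is new.\\
{\sc Case III} : $W\neq\emptyset$, and $x+y$ is old.

\medskip\noindent
We show that the first case leads to $A_1$ and that the other two do not occur.

\bigskip\noindent
{\sc Case I}. We may assume that $2x\notin U$ and $x>0$. Put $p:=-y$ and
$d:=x-p\neq0$. Since $U=-U$, we have $p+B\subseteq U$. By (W1), and because
$2x=p+(x+d)$,
\begin{equation}\label{shift}
M(x)+d\subseteq B,\qquad x+d\notin B.
\end{equation}
If $d<0$, then $p>x$, so $p$ is tame by (W2).

\medskip\noindent
(a) {\em $x$ is tame.} By Lemma 3, either $-c\in M(x)$, or $x=t_1$ and no tame
number exceeds $x$. Either way $d>0$. If $b\in M(x)$, then (\ref{shift}) gives
$d=g$ and $x=t_3$. If not, then $x$ satisfies (A) or (C), and
$d\in\{h,g+h\}$. Of these four possibilities, only (A) with $d=g+h$ has
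$x+d\notin B$.

Suppose that $x=t_3$ and $d=g$. Since $a\in M(x)$, we have $a+g\in B$, so
$g=h$. Scale so that $g=h=1$. Then $2x=e-4>0$ and
\begin{align*}
x+B&=\{e,\,e-1,\,e-2,\,-2,\,-3,\,-4\},\\
y+B&=\{1-e,\,2-e,\,3-e,\,3,\,4,\,5\}.
\end{align*}
Thus $U$ contains $1,2,3,4,5$, and no other positive number below $e-2$. But
$e-3\in-U=U$. So $2x=e-4\in\{1,2,3,4\}\subseteq U$, a contradiction.

Hence (A) holds and $d=g+h$. Scale so that $h=1$ and $g=2$. Then $2x=e-2>0$,
the positive old numbers are $1,2,3,e,e+1,e+2,e+3,e+4,e+6$, and
\begin{align*}
x+B&=\{e+2,\,e,\,e-1,\,-1,\,-2,\,-4\},\\
y+B&=\{1-e,\,3-e,\,4-e,\,4,\,5,\,7\}.
\end{align*}
As $U$ contains $1,2,3,4,5,7$ but not $2x$, we have $e\notin\{3,4,5,6,7,9\}$.
But $U$ also contains $-5$, which is now possible only if $e=8$. Then $x=3$,
$y=0$ and
\[
A=\{-7,-5,-4,0,3,4,5,7\}=7-A_1.
\]

\noindent
(b) {\em $x$ is wild.} Now $c+d\in B$. So $d<0$, $p$ is tame and $x^*\in p+B$.
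By (O3), $x$ is $p-g$ or $p-g-h$. Thus $x=b-2g-jh$ for some $j\in\{0,1,2,3\}$,
and
\[
2x=e+2h-4g-2jh>0.
\]
Since $-c+d\notin B$, the number $c-x=3g+jh$ is old by (\ref{shift}).

Suppose $j\geq1$. Then $g+h<3g+jh<e+h$, so $e=3g+jh$ and $2x=(2-j)h-g$. Hence
$j=1$ and $2x=h-g>0$. If $p=t_1$, then $2x=p-a\in U$. So $p=t_2$ and $d=-g$.
Then $-a+d\notin B$, so $a-x=2g$ is old. This forces $h=2g$, and $2x=g$ is old,
a contradiction.

Suppose $j=0$, so that $p=t_1$ and $d=-g$. The old number $c-x=3g$ is less than
both $c$ and $e+2h$, and $x\notin B$, so it is $h$, $e+h$ or $e$. If $3g=h$
then $2x=p+a\in U$, and if $3g=e+h$ then $2x=p-a\in U$. So $e=3g\neq h$. Since
$b+d=p\notin B$, the number $x+b=g+2h$ is old, hence equal to $e$, $e+h$ or
$e+h+g$. These give respectively $p=a$, $x=a$ and $h=3g$, all of which are
impossible.

\bigskip\noindent
{\sc Case II}. Let $t$ be either of $x,y$. By (W1) and (W2), a new element of
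$t+B$ lies in $W$ unless its negative is in $t+B$. In particular $W$ contains
$t^*$ if $t$ is wild, and contains all new elements of $t+B$ if $2t$ is new.
Also $|W|\leq2$, and if $|W|=2$ then $2x,2y\notin U$.

\medskip\noindent
(a) {\em One of the points, say $y>0$, is tame and has $2y$ new.} By Lemma 3,
$y$ satisfies one of (A)--(D), $W$ consists of the two new elements of $y+B$,
and $2x,2y\notin U$.

If $x$ is tame, then $|x|$ also satisfies one of (A)--(D), so
$\{|x|,y\}=\{t_1,t_2\}$. Then $e>2g$ and $g\neq h$, which excludes (B) and (C).
But (A) and (D) together give $e=3h<2g$.

If $x$ is wild, then $x^*\in y+B$, so $x>0$ and $y-x\in\{g,g+h\}$ by (O3).
Since $2y\notin x+B$, we must have $y=t_1$ and $y-x=g+h$. Then $x^*=y+a$, so
$y$ satisfies (A) and $x=a-4h$. Hence $e>8h$, and $x-b=-5h$ is new. It
therefore lies in $W\subseteq y+B$. But $\min(y+B)=-4h$.

\medskip\noindent
For the rest of {\sc Case II}, then, $2t$ is old for each tame $t\in\{x,y\}$.

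\medskip\noindent
(b) {\em Both points are tame.} Then $|N|\leq1$ and $W=\emptyset$. Let $t<t'$
be the numbers $|x|,|y|$. Each of $t+B$ and $t'+B$ contains the negatives of
its own new elements. Either $t=t_3$, or $(t,t')=(t_2,t_1)$ and $g\neq h$, so
$t+b$ is new by (O1). Its negative can only be $t-c$, so $2t=g$. If $t'=t+h$,
then $t'+a=t+b$ is new, but its negative $t-c$ is smaller than every element of
$t'+B$. So $t=t_3$ and $t'=t_1$. Now $t+a$ is also new, and its negative can
only be $t-b$. Thus $h=2t=g$, which gives $t'=a$, a contradiction.

\medskip\noindent
(c) {\em One point, say $x>0$, is wild, and $y$ is tame.} Then $W=\{x^*\}$ and
$N=\{2x,x+y\}$, so Lemma 4 applies to $x$. Since $c<2b$, alternative (i) holds.
If $|y|=t_1$, then $h=2g$, and $x+y$ is $b+c$ or $3g=g+h$, both of which are
old. So $|y|\leq t_2$ and $e>2g$. As $2g+h$ is old, it equals $e$. Then $t_3<0$,
so $|y|=t_2$, and $x+y$ is $a+c$ or $e+g$. Since $x+y$ is new, $h\neq g$. Hence
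$h=2g$ and $e=4g$. Now $t_2+b=5g$ is new, while $\min(t_2+B)=-4g$. So one of
$\pm5g$ lies in $W$, although $x^*=11g$.

\medskip\noindent
(d) {\em Both points are wild.} Then $W=\{x^*,y^*\}$ and $2x,2y\notin U$. We
may assume $0<y<u:=|x|$. Then $x^*\notin y+B$, so Lemma 4 applies to $y$.
Moreover every element of $x+B$ other than $x^*$ is old or equal to $y^*$. In
alternative (i) we have $u+b>2c$, so $x>0$ and $x+b=y+c$. This gives
$2y=x+c\in U$. In alternative (ii), after scaling, the positive elements of
$S\cup\{y^*\}$ are respectively
\begin{gather*}
\{1,2,3,4,5,7,8,9,12\},\qquad\{2,4,6,8,10,12,16,18\},\\
\{2,4,6,8,10,12,14,20,22\}.
\end{gather*}
In each instance, the only $u>y$ for which $u-a$, $u+a$ and $u+b$ all appear is
$u=c$. This contradicts $x\notin B$.

\bigskip\noindent
{\sc Case III}. Here (\ref{NW}) forces $N=\{2x,2y\}$, $|W|=1$ and
$x-y\in U\cup-U$. In particular $xy\neq0$. Since $x,y\notin B$ and
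$2x,2y\notin U$, the number $x-y$ lies in none of $\pm x+B$, $\pm y+B$. So
$x+y$ and $x-y$ are both old.

Call $|\beta|$ the {\em letter} of $\beta\in B$. Representations of $x+y$ and
of $x-y$ as sums of two elements of $B$ can never share a letter. For if
$x+y=\beta+\gamma$ and $x-y=\pm\beta+\delta$, then $2y=\gamma-\delta$ or
$2x=\gamma+\delta$ would be old. This has two consequences, the second by way
of (W1).

\medskip\noindent
(L1) {\em If two different letters occur among the representations of one of
$x\pm y$, then the other is $\pm2\alpha$, where $\alpha$ is the third letter.}

\medskip\noindent
(L2) {\em If $x-y=\pm2\alpha$ for a letter $\alpha$, then each of
$x\pm\alpha$, $y\pm\alpha$ is old or lies in $W$.}

\medskip\noindent
(a) {\em Both points are tame.} Let $t<t'$ be the numbers $|x|,|y|$. If
$t'-t=h=b-a$, then (L1) gives $t+t'=2c$, which is too large. So $t=t_3$,
$t'=t_1$, and $t'-t=2h$ is old. As $e>2h$ and $g\neq h$, this means $2h=g=c-b$.
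Then (L1) gives $t+t'=e$, whereas $t_1+t_3=e-2g$.

\medskip\noindent
(b) {\em One of the points, say $y=-v<0$, is wild and has $y^*\notin W$.} By
(W2), $v+c=x+\beta$ for some $\beta\in B$, and $\beta\neq c$ since $x\neq v$.
Thus $x>v$ and
\[
0<c-\beta=x+y<x-y\leq2c.
\]
By (L1), either $\beta=b$ and $x-y=2a$, or $\beta=\pm a$ and $x-y=2b$.

In the first case $x=a+g/2$ and $v=a-g/2$, so $g<e$. The number $x-a=g/2$ is
not $h$, since $x\neq b$, so it is new. By (L2), $W=\{g/2\}$ and $x+a$ is old.
By (W2), $x$ is tame. As $x>a$, we get $x=t_1$, that is, $h=3g/2$. Now
$x+a=e+g/2$ exceeds each of $e,g,h$ and is less than $e+h$, so it equals $g+h$.
Then $e=2g$, and $2v=g$ is old, a contradiction.

In the second case $v<b<x$. So $x$ is wild, and $W=\{x^*\}$ by (W2). By (L2),
$b-v$ and $x+b$ are old. Then (O2) gives $v=b-2a$, so $b>2a$, $x=b+2a$ and
$c=4a+\beta\in\{3a,5a\}$. Now $x+b=2(a+b)$ exceeds both $2b$ and $a+c$, and is
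not $b+c$, so it equals $2c$. Hence $c=5a$ and $b=4a$, and $2v=c-a$ is old, a
contradiction.

\medskip\noindent
(c) {\em Neither (a) nor (b) holds.} Since $|W|=1$, exactly one point is wild.
We may assume that $y$ is wild, $W=\{y^*\}$, and $x>0$ is tame.

Suppose $y^*\in x+B$. By (O3), $0<y<x<b$ and $x-y$ is $c-b$ or $c-a$. By (L1),
$x+y$ is $2a$ or $2b$ respectively, and $2b$ is too large. So $x-y=g$ and
$x>a$. Hence $x=t_1$ and $2x=y+b\in U$, a contradiction.

So $x+B$ does not meet $W$, and (W1) gives
\begin{equation}\label{letters}
x+y\in B-\beta\qquad\mbox{for every }\beta\in M(x).
\end{equation}
The representations of $x+y$ cannot use all three letters, so $x$ satisfies one
of (A)--(D). By (L1), $|x-y|=2\alpha$, where $\alpha$ is the letter missing
from $M(x)$. In (A) and (C) we have $\alpha=b$, and (\ref{letters}) gives
$0<x+y\leq c-a<2b$. In (D) we have $\alpha=a$, and (\ref{letters}) gives
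$0<x+y\leq g<2a$. In these three cases both $2x$ and $x+y$ lie in
$(0,2\alpha)$, so their difference $x-y$ cannot be $\pm2\alpha$. In (B) we have
$\alpha=c$, so $|y|+b\geq2c-x+b>2c$. The element of $y+B$ with absolute value
$|y|+b$ is then new, and its negative is not in $x+B$. By (W1) it is a second
element of $W$, a contradiction.

\medskip\noindent
Thus every MSTD set of size 8 is an affine image of $A_1$. Since $A_1$ is an
MSTD set, Theorem 1 is proved. \hfill$\Box$

\begin{center} {\bf 3. Concluding remarks} \end{center}
The proof gives a reason why small MSTD sets are perturbations of symmetric
ones. The identity (\ref{count}) forces a symmetric subset $B$ of size 6. Once
$B$ is centred at the origin, every sum involving an element of $B$ is also a
difference. A set of size 8 therefore has only the three sums $2x$, $2y$ and
$x+y$ with which to gain, and this keeps the case analysis short enough to
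write out.

The ordering of {\bf R} is used throughout, and the theorem does fail in other
fields. Herrmann [5] lists MSTD sets of size 7 modulo 17 and 19, and a set of
size 8 modulo 31 that is not an affine image of $A_1$.

Theorem 2 and (\ref{NW}) apply equally to sets of size 9, but $N$ may then have
as many as six elements. It would be interesting to know whether these sets,
which are studied by computer in [4] and [5], can also be classified by hand.

\begin{center} {\bf References} \end{center}
\noindent
[1] H.V. Chu, {\em When sets are not sum-dominant}, J. Integer Seq. 22 (2019),
Article 19.3.7.

\noindent
[2] H.V. Chu, {\em Sets of cardinality 6 are not sum-dominant}, Integers 20
(2020), A17.

\noindent
[3] T.D. Do and V.T. Nguyen, {\em An elementary proof that sets of cardinality
seven are not sum-dominant}. Preprint (2026), arXiv:2609.36415.

\noindent
[4] P.V. Hegarty, {\em Some explicit constructions of sets with more sums than
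differences}, Acta Arith. 130 (2007), 61--77.

\noindent
[5] Y. Herrmann, {\em A classification of small MSTD sets in arbitrary fields}.
Preprint (2026), arXiv:2608.22189.

\noindent
[6] M.B. Nathanson, {\em Sets with more sums than differences}, Integers 7
(2007), A5.

\noindent
[7] M.B. Nathanson, {\em MSTD sets and Freiman isomorphisms}, Funct. Approx.
Comment. Math. 58 (2018), 187--205.

\end{document}
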